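\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Col}{\mathit{Col}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\opp}{\mathrel{\#}}

\title{Duality of colored derivations\\ and higher-order model-checking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grellois and Melli\`es showed that an alternating parity automaton accepts the tree generated by a productive recursion scheme exactly when the scheme has a winning derivation in their colored intersection type system. Their proof rests on the theorem of Kobayashi and Ong. We give a short direct proof. One construction turns any run-tree into a derivation, and this is completeness. Soundness follows by applying the same construction to the dual automaton, because a derivation for an automaton and a derivation for its dual always have infinite branches with the same colors. The proof uses no subject reduction, normalization argument, labelled rewriting or abstract machine. Its only external ingredient is the complementation of alternating automata. A variant of the construction gives the corresponding theorem for the colored relational semantics of linear logic.
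\end{abstract}

\section{Introduction}

Since the work of Kobayashi~\cite{kob} and of Kobayashi and Ong~\cite{ko}, it is known that one can run a tree automaton over the tree generated by a recursion scheme by typing the scheme. Consider for instance the scheme
\[
S \;\mapsto\; F\,c \qquad\qquad F\,x \;\mapsto\; a\;x\;(F\,(b\,x))
\]
on the signature $\{a:2,\ b:1,\ c:0\}$. Its tree is an infinite spine of $a$'s with left branches $c$, $b\,c$, $b\,(b\,c)$, and so on. An automaton with a state $q$ of color $2$ and a state $p$ of color $1$ checks that these left branches are finite:
\[
\delta(q,a)=(1,p)\wedge(2,q) \qquad \delta(p,b)=(1,p) \qquad \delta(p,c)=\mathit{true}.
\]
Run the automaton from $F\,c$, rewriting the term along the way, and record when the argument $c$ comes to head position. This always happens in state $p$. The greatest color seen in the meantime is $1$ on the first left branch and $2$ on the others. In the notation of Grellois and Melli\`es~\cite{gm}, this record is the type
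\[
F \quad:\quad (\,\Box_1\,p\,\wedge\,\Box_2\,p\,)\to q .
\]
The central theorem of~\cite{gm} states that a winning run-tree exists if and only if such types can be assembled into a possibly infinite derivation which satisfies the parity condition.

The delicate direction has been soundness, where a run-tree must be extracted from a derivation and the parity condition carried through an infinite computation. We avoid this extraction. The recipe above makes sense for every run-tree of every automaton, winning or not. If $\A$ rejects the tree, the rejection is witnessed by a run-tree of the dual automaton $\A^\perp$, and the recipe applies to it as well:
\begin{center}
\begin{tabular}{lcl}
$\A$ accepts & $\Longrightarrow$ & a derivation for $\A$ whose infinite branches are even,\\
$\A$ rejects & $\Longrightarrow$ & a derivation for $\A^\perp$ whose infinite branches are odd.
\end{tabular}
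\end{center}
It remains to see that the two conclusions exclude each other. This is done by walking through two derivations side by side, and involves no evaluation at all. The plan of treating acceptance and rejection alike is due to Salvati and Walukiewicz~\cite{sw}, who carry it out on the Krivine machine; a comparison is made in \S\ref{sec:related}.

\subsubsection*{Description of the paper}
We recall the type system and state the theorem in \S\ref{sec:system}. Run-trees are turned into derivations in \S\ref{sec:runs}, and dual derivations are compared in \S\ref{sec:duality}. The theorem follows in \S\ref{sec:together}, where we also state its relational counterpart. Appendix~\ref{app:dual} recalls why complementation holds. Appendix~\ref{app:rel} proves the relational statement, and is not needed for the main theorem.

\section{The colored type system}\label{sec:system}

\subsection{Recursion schemes and parity automata}

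Simple types, called \emph{kinds}, are given by $\kappa::=\bot\mid\kappa\to\kappa$. A terminal $a\in\Sigma$ of arity $n$ has kind $\bot\to\cdots\to\bot\to\bot$ with $n$ arguments. A \emph{recursion scheme} $\G$ has a finite set $\mathcal N$ of kinded non-terminals, a start symbol $S$ of kind $\bot$, and for each $F\in\mathcal N$ a term
\[
\R(F)\;=\;\lambda x_1\ldots\lambda x_n.\,B_F
\]
of the same kind as $F$. The body $B_F$ is built by application from terminals, non-terminals and the $x_i$. As usual it has kind $\bot$; other bodies are covered by the remark ending \S\ref{sec:runs}.

A \emph{ground term} is a term of kind $\bot$ built by application from terminals and non-terminals. It has the form $h\,u_1\cdots u_n$ with $h\in\Sigma\cup\mathcal N$, and its \emph{prefixes} are the terms $h\,u_1\cdots u_k$ for $0\le k\le n$. Head rewriting sends $F\,u_1\cdots u_n$ to $B_F[\vec u/\vec x]$. If a ground term rewrites in finitely many steps to $a\,u_1\cdots u_n$, its \emph{value tree} has root $a$ and the value trees of the $u_i$ as subtrees. The scheme is \emph{productive} when this process, started from $S$, never meets a diverging term. It then defines a $\Sigma$-labelled tree $\sem\G$.

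An \emph{alternating parity automaton} $\A$ has a finite set $Q$ of states, a coloring $\Omega:Q\to\mathbb N$, and for each $q\in Q$ and $a\in\Sigma$ a positive Boolean formula $\delta(q,a)$ over the pairs $(i,p)$ of a direction of $a$ and a state. A \emph{run-tree} over a tree $T$ from $q$ is labelled by pairs of a node of $T$ and a state, starting with the root of $T$ and $q$. At a node labelled $(\alpha,p)$ it chooses a set $P$ satisfying $\delta(p,T(\alpha))$, and has one child labelled $(\alpha i,p')$ for each $(i,p')\in P$. A node with state $p$ has color $\Omega(p)$.

Let $\Col=\Omega(Q)\uplus\{\epsilon\}$, where the neutral color $\epsilon$ is the least one and is neither even nor odd. The following conventions apply to every tree whose nodes are colored in $\Col$. The \emph{color of an infinite branch} is the greatest color occurring infinitely often on it. The tree is \emph{winning} if all its infinite branches have even color. We write $v\le w$ when $w$ is $v$ or a descendant of $v$, and then $\col(v,w)$ is the greatest color on the path from $v$ excluded to $w$ included, with $\col(v,v)=\epsilon$. Thus
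\begin{equation}\label{eq:max}
\col(u,w)=\max(\col(u,v),\col(v,w))\qquad\text{for } u\le v\le w.
\end{equation}
A chain $v_0\le v_1\le\cdots$ which is not eventually constant lies on a unique infinite branch. Since $\Col$ is finite,
\begin{equation}\label{eq:limsup}
\text{the color of this branch is }\ \limsup_j\ \col(v_j,v_{j+1}).
\end{equation}

The \emph{dual automaton} $\A^\perp$ has the same states and the same coloring as $\A$. Its formula $\delta^\perp(q,a)$ is obtained from $\delta(q,a)$ by exchanging $\wedge$ with $\vee$ and $\mathit{true}$ with $\mathit{false}$. So a set satisfies $\delta^\perp(q,a)$ exactly when it meets every set satisfying $\delta(q,a)$. We use one classical result, which holds for arbitrary trees and has nothing to do with schemes.

\begin{theorem}[complementation~\cite{ms,ej}]\label{th:compl}
If $\A$ has no winning run-tree over $T$ from $q$, then $\A^\perp$ has a run-tree over $T$ from $q$ all of whose infinite branches have odd color.
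\end{theorem}

\subsection{Colored types and derivations}

The types of~\cite{gm} are
\[
\theta,\sigma\;::=\;q\mid\tau\to\theta
\qquad\qquad
\tau\;::=\;\textstyle\bigwedge_{i\in I}\Box_{m_i}\theta_i\quad(I\text{ finite},\ m_i\in\Col).
\]
A state refines the kind $\bot$. The type $\tau\to\theta$ refines $\kappa\to\kappa'$ when the types in $\tau$ refine $\kappa$ and $\theta$ refines $\kappa'$. A term only receives types refining its kind. Intersection is idempotent, as in the proof in~\cite[Appendix C]{gm}, so we treat $\tau$ as a set. Each kind then has finitely many refinements. (Countable multisets are treated in Appendix~\ref{app:rel}.)

A context $\Delta$ assigns an intersection, empty by default, to each variable and non-terminal. The sum of contexts is pointwise union, and $\Box_m\Delta$ replaces each $\Box_{m'}\theta$ in $\Delta$ by $\Box_{\max(m,m')}\theta$. The rules are:
\[
\frac{}{x:\Box_\epsilon\theta\vdash x:\theta}
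\qquad\quad
\frac{\Delta,\,x:\tau'\vdash t:\theta\qquad\tau'\subseteq\tau}{\Delta\vdash\lambda x.t:\tau\to\theta}
\qquad\quad
\frac{\Gamma\vdash\R(F):\theta\qquad\operatorname{dom}\Gamma\subseteq\mathcal N}{F:\Box_\epsilon\theta\vdash F:\theta}
\]
\[
\frac{P\text{ satisfies }\delta(q,a)\qquad\tau_i=\{\Box_{\Omega(p)}\,p\mid(i,p)\in P\}}{\vdash a:\tau_1\to\cdots\to\tau_n\to q}
\]
\[
\frac{\Delta\vdash t:(\Box_{m_1}\sigma_1\wedge\cdots\wedge\Box_{m_k}\sigma_k)\to\theta\qquad\Delta_i\vdash u:\sigma_i\quad(1\le i\le k)}{\Delta+\Box_{m_1}\Delta_1+\cdots+\Box_{m_k}\Delta_k\vdash t\,u:\theta}
\]
Derivations may be infinite. The premise $\Delta_i\vdash u:\sigma_i$ of an application has color $m_i$, and every other node has color $\epsilon$.

It is convenient to erase the contexts. A \emph{derivation of $S:q$ for $\A$} is then a colored tree of judgments $t:\theta$, with root $S:q$, such that:
\begin{description}
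\item[(App)] a node $t\,u:\theta$ has a child $t:\tau\to\theta$ and, for each $\Box_m\sigma\in\tau$, a child $u:\sigma$ of color $m$;
\item[($\lambda$)] a node $\lambda x.t:\tau\to\theta$ has the single child $t:\theta$;
\item[(fix)] a node $F:\theta$ has the single child $\R(F):\theta$;
\item[($\delta$)] a node $a:\theta$ is a leaf, typed by the rule for terminals;
\item[(Ax)] a node $x:\theta$ is a leaf $\ell$, and $\Box_{\col(k,\ell)}\theta\in\tau$, where $k$ is its \emph{binder}, that is, its nearest ancestor of the form $\lambda x.t:\tau\to\theta'$.
\end{description}
Nothing is lost by this. Cut the tree along its (fix) edges. The pieces are finite, since terms shrink along the other edges. By induction within a piece, the rules force the context of a node $k$ to assign to each free variable or non-terminal $y$ the set of all $\Box_{\col(k,\ell)}\theta$, where $\ell\ge k$ is a node $y:\theta$ of that piece. Conversely, this formula restores the contexts. The side condition $\tau'\subseteq\tau$ then says exactly (Ax), and $\operatorname{dom}\Gamma\subseteq\mathcal N$ holds because $\R(F)$ has no free variable.

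\subsection{The soundness and completeness theorem}

\begin{theorem}[{Grellois and Melli\`es~\cite[\S3.3]{gm}}]\label{th:main}
Let $\G$ be a productive recursion scheme and $\A$ an alternating parity automaton. Then $\A$ has a winning run-tree over $\sem\G$ from $q$ if and only if the sequent $S:\Box_\epsilon\,q\vdash S:q$ has a winning derivation.
\end{theorem}

\section{From run-trees to derivations}\label{sec:runs}

The first proposition does not assume that the run-tree is winning, which allows us to use it twice.

\begin{proposition}\label{prop:run}
Let $\G$ be productive, and let $r$ be a run-tree of an automaton $\A$ over $\sem\G$ from $q$. There is a derivation of $S:q$ for $\A$ in which every infinite branch has the color of some infinite branch of $r$.
\end{proposition}

\begin{proof}
Insert the head rewriting steps into $r$. This gives a tree $V$ whose nodes $v$ carry a ground term $t_v$ and a state $q_v$, with $(S,q)$ at the root, such that:
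\begin{itemize}
\item if $t_v=F\,u_1\cdots u_n$, then $v$ has a single child $v^+$, of color $\epsilon$, carrying $(B_F[\vec u/\vec x],\,q_v)$;
\item if $t_v=a\,u_1\cdots u_n$, then for each $(i,p)$ in the set $P_v$ chosen by $r$ to satisfy $\delta(q_v,a)$, the node $v$ has a child \emph{in direction $i$}, of color $\Omega(p)$, carrying $(u_i,p)$.
\end{itemize}
By productivity the inserted chains are finite, so every infinite branch of $V$ has the color of an infinite branch of $r$.

\medskip\noindent\emph{The types.}
For a node $v$ with $t_v=h\,u_1\cdots u_n$ and for $1\le i\le n$, let
\[
W_i(v)=
\begin{cases}
\{\,w>v\mid u_i\text{ is a prefix of }t_w\,\}&\text{if $h$ is a non-terminal,}\\
\{\,\text{children of $v$ in direction $i$}\,\}&\text{if $h$ is a terminal.}
\end{cases}
\]
In both cases $u_i$ is a prefix of $t_w$ for all $w\in W_i(v)$. Terms are compared by plain equality: we do not ask where the prefix came from. Give a type to each prefix of $t_v$ by
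\begin{align*}
\theta(v,\;h\,u_1\cdots u_k)&\;=\;\tau_{k+1}(v)\to\cdots\to\tau_n(v)\to q_v,\\
\tau_i(v)&\;=\;\{\,\Box_{\col(v,w)}\,\theta(w,u_i)\mid w\in W_i(v)\,\}.
\end{align*}
This is a definition by induction on the kind of the prefix, for all nodes at once: for $i>k$, the kind of $u_i$ is a proper part of the kind of $h\,u_1\cdots u_k$. Each $\tau_i(v)$ is finite, because a kind has finitely many refinements.

\medskip\noindent\emph{The derivation.}
When $t_o=F\,u_1\cdots u_n$ and $s$ is a subterm of $B_F$, write $s^o$ for $s[\vec u/\vec x]$. Call $(s,o,v)$ a \emph{goal} if moreover $o<v$ and $s^o$ is a prefix of $t_v$. This goal stands for the judgment
\[
s\;:\;\theta(v,s^o).
\]
The child of the root $S:q$ is the goal $(B_S,o,o^+)$, where $o$ is the root of $V$. We expand each goal $(s,o,v)$ according to the form of $s$, and maintain the following invariant:
\begin{quote}
$(*)$\quad if the expansion produces a goal $(s',o',v')$, then $v\le v'$, and the greatest color from the old goal to the new one in the derivation is $\col(v,v')$.
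\end{quote}
\begin{itemize}
\item \emph{$s$ is an application $s'\,s''$.} Write $t_v=h\,u_1\cdots u_n$. For some $k$ we have $(s')^o=h\,u_1\cdots u_{k-1}$ and $(s'')^o=u_k$, so that $\theta(v,(s')^o)=\tau_k(v)\to\theta(v,s^o)$. Take $(s',o,v)$ as the function child. For each element of $\tau_k(v)$, choose one $w\in W_k(v)$ which produces it, and take $(s'',o,w)$, with color $\col(v,w)$, as an argument child. This satisfies (App) and $(*)$.

\item \emph{$s$ is a non-terminal $G$.} Then $G$ is the head of $t_v$, and its type is $\tau_1(v)\to\cdots\to\tau_n(v)\to q_v$. One step (fix) and $n$ steps ($\lambda$) lead to $B_G:q_v$, which is the judgment of the goal $(B_G,v,v^+)$. All colors involved are neutral, so $(*)$ holds.

\item \emph{$s$ is a terminal $a$.} Then $a$ is the head of $t_v$, and $\tau_i(v)=\{\Box_{\Omega(p)}\,p\mid(i,p)\in P_v\}$. So ($\delta$) holds.

\item \emph{$s$ is a variable $x_i$.} Write $t_o=F\,u_1\cdots u_n$. The binder of this leaf was created just before the goal $(B_F,o,o^+)$, and gives $x_i$ the intersection $\tau_i(o)$. By $(*)$ and~\eqref{eq:max}, the greatest color from the binder to the leaf is $\col(o,v)$. Since $s^o=u_i$ is a prefix of $t_v$, we have $v\in W_i(o)$. Hence $\Box_{\col(o,v)}\theta(v,u_i)\in\tau_i(o)$, which is (Ax).
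\end{itemize}

\noindent\emph{The branches.}
An infinite branch of the derivation passes through successive goals $(s_j,o_j,v_j)$ with $v_0\le v_1\le\cdots$. The term shrinks at each application, so the non-terminal case occurs infinitely often, and each time $v_j$ strictly increases. By $(*)$ and~\eqref{eq:limsup}, this branch and the branch of $V$ through the $v_j$ both have color $\limsup_j\col(v_j,v_{j+1})$.
\end{proof}

\begin{remark}
One may also allow rules $\R(F)=\lambda x_1\ldots\lambda x_l.\,B_F$ whose body has higher kind. An argument $u_i$ of $t_v=F\,u_1\cdots u_n$ with $i>l$ then remains an argument of $t_{v^+}$. Define $W_i(v)$ to be the set attached to that argument at $v^+$; this recursion stops by productivity. Since $\col(v,v^+)=\epsilon$, the argument has the same intersection at $v$ and at $v^+$. So (fix) and $l$ steps ($\lambda$) again lead to the judgment of $(B_F,v,v^+)$, and the rest of the proof is unchanged.
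\end{remark}

\section{A duality between derivations}\label{sec:duality}

The automata $\A$ and $\A^\perp$ have the same types. We define when two types of the same kind are \emph{opposed}, by induction on the kind:
\begin{align*}
q\opp q' &\iff q=q',\\
(\tau\to\theta)\opp(\tau'\to\theta') &\iff \theta\opp\theta'\ \text{ and not }\ \tau\opp\tau',\\
\tau\opp\tau' &\iff \sigma\opp\sigma'\ \text{ for some $m$ and some $\Box_m\sigma\in\tau$, $\Box_m\sigma'\in\tau'$.}
\end{align*}
Informally, two function types are opposed when they draw opposed conclusions from assumptions which are not opposed.

\begin{proposition}\label{prop:dual}
Let $\pi$ be a derivation of $S:q$ for $\A$, and $\pi'$ a derivation of $S:q$ for $\A^\perp$. Then $\pi$ and $\pi'$ have infinite branches with the same sequence of colors.
\end{proposition}

\begin{proof}
We walk from the two roots along paths with the same terms and the same colors. The current nodes are always $t:\theta$ in $\pi$ and $t:\theta'$ in $\pi'$, with $\theta\opp\theta'$. This holds at the roots. There are three ways to continue.
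\begin{itemize}
\item If $t$ is a non-terminal, move to the children. The types do not change.
\item If $t$ is an abstraction, move to the children. Their types are opposed by definition.
\item If $t$ is an application, its function children have types $\tau\to\theta$ and $\tau'\to\theta'$. If $\tau\opp\tau'$, there are argument children with the same color and opposed types; move to them. Otherwise the function children have opposed types; move to those.
\end{itemize}
The two remaining cases cannot occur.
\begin{itemize}
\item Suppose that $t$ is a variable. The walk passed through its two binders at the same moment. Their types were opposed, so the intersections $\tau$ and $\tau'$ given to the variable are not opposed. The two paths have since seen the same greatest color $m$. By (Ax), $\Box_m\theta\in\tau$ and $\Box_m\theta'\in\tau'$. Hence $\tau\opp\tau'$, a contradiction.
\item Suppose that $t$ is a terminal $a$. Its opposed types $\tau_1\to\cdots\to\tau_n\to p$ and $\tau'_1\to\cdots\to\tau'_n\to p$ end in the same state, and no $\tau_i$ is opposed to $\tau'_i$. They come from sets satisfying $\delta(p,a)$ and $\delta^\perp(p,a)$, which share a pair $(i,p')$. Then $\Box_{\Omega(p')}\,p'$ lies in both $\tau_i$ and $\tau'_i$. Hence $\tau_i\opp\tau'_i$, a contradiction.
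\end{itemize}
So the walk never stops.
\end{proof}

\section{Putting the two together}\label{sec:together}

\subsection{Proof of Theorem~\ref{th:main}}

If $\A$ has a winning run-tree over $\sem\G$ from $q$, Proposition~\ref{prop:run} turns it into a winning derivation of $S:q$.

Suppose that it has none. By Theorem~\ref{th:compl} and by Proposition~\ref{prop:run} applied to $\A^\perp$, there is a derivation of $S:q$ for $\A^\perp$ all of whose infinite branches have odd color. By Proposition~\ref{prop:dual}, every derivation of $S:q$ for $\A$ has an infinite branch of odd color, and so is not winning.\qed

\subsection{The relational counterpart}

Grellois and Melli\`es also state their result in the colored relational model of~\cite{gm-inf}. There the terminals are free variables, and the automaton is a set $\sem\delta$ of typings for them. Write $\mathcal M_{count}(X)$ for the set of finite or countable multisets over $X$.

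\begin{theorem}[{\cite[\S5]{gm}}]\label{th:rel}
Let $t$ be a closed $\lambda Y$-term of kind $\bot$ over $\Sigma$ which generates a $\Sigma$-labelled tree $T$. Then $\A$ has a winning run-tree over $T$ from $q$ if and only if $(u,q)\in\sem t$ for some $u\in\mathcal M_{count}(\Col\times\sem\delta)$.
\end{theorem}

The argument is the same, and Proposition~\ref{prop:dual} carries over with its proof. The model has no weakening, however, so in Proposition~\ref{prop:run} the uses of an argument must be counted exactly. Appendix~\ref{app:rel} spells out the model and does this counting.

\section{Related works}\label{sec:related}

Ong~\cite{ong} proved that model-checking recursion schemes against parity automata is decidable, and Kobayashi and Ong~\cite{ko} characterized acceptance by intersection types. Grellois and Melli\`es~\cite{gm} obtain Theorem~\ref{th:main} from that work, either through a chain of equivalent parity games or by adapting its proof; see also~\cite{thesis}. In~\cite{ko} the two directions are separate developments. Soundness uses a rewriting relation on annotated terms, a type preservation lemma, and the extraction of an infinite chain of unfoldings from an infinite computation. Here all three are replaced by complementation and Proposition~\ref{prop:dual}. Completeness in~\cite{ko} reads types off a run-tree, and Proposition~\ref{prop:run} borrows that idea. It dispenses with the labels that trace subterms through rewriting. A coincidence between terms only adds assumptions, which weakening absorbs and which still follow branches of the run.

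The closest proof is that of Salvati and Walukiewicz~\cite{sw}, which extends Walukiewicz's method for pushdown games~\cite{wal}. They reduce a game on configurations of the Krivine machine to a finite game. From a winning strategy of either player they compute \emph{residuals} of closures, which play the role of our types. They transfer Adam's strategy by maintaining a complementarity relation between residuals along the run of the machine. The appeal to determinacy and the idea behind the relation $\#$ should therefore be credited to them. The present proof is simpler in two respects. Its types are read off plain head rewriting, with no closures, environments or records of where a closure was created. And it has no second simulation to verify: Proposition~\ref{prop:run} is reused as it stands, and what is left is a statement about two derivations in which evaluation does not appear.

Dual type systems have been used for trivial automata by Ramsay, Neatherway and Ong~\cite{rno}, and for weak automata by Salvati and Walukiewicz~\cite{sw-weak}. Other treatments of the parity case go through the composition of games over B\"ohm trees~\cite{to}, or through a translation into a calculus with priorities~\cite{wal-prio}. Parys~\cite{parys} gives a simple algorithm which lowers the order of a scheme by one. Its correctness proof reorders reductions using explicit substitutions and then transfers the strategies of each player; it does not concern the type system. Finally, Appendix~\ref{app:rel} combines the labelled closures of~\cite{sw} with de Carvalho's correspondence~\cite{carvalho} between non-idempotent derivations and runs of the Krivine machine.

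\section{Conclusions and perspectives}

Soundness of the colored type system follows from one construction, applied to the dual automaton, together with a local comparison of derivations. Kinds serve only to make two definitions well founded and to keep the set of types finite.

This finiteness gives decidability in the usual way~\cite{ko}. From a judgment $F:\theta$, let Eve choose one of the finitely many pieces with root $\R(F):\theta$. Let Adam answer with a non-terminal leaf of that piece, the move taking the greatest color on the path to the leaf. This is a finite parity game, with $\epsilon$ read as a least odd priority, and Eve's winning strategies from $S:q$ are the winning derivations. Thus \S\ref{sec:runs} and \S\ref{sec:duality} also contain a proof of Ong's theorem for productive schemes. It would be interesting to know whether the same duality shortens the proofs of the compositional results at higher kinds in~\cite{to}.

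\appendix

\section{Complementation and parity games}\label{app:dual}

Theorem~\ref{th:compl} is a form of positional determinacy~\cite{ej,zielonka}: in a parity game with finitely many colors, from each position one of the two players has a positional winning strategy.

Consider the following game. At $(\alpha,p)$, Eve picks a set $P$ satisfying $\delta(p,T(\alpha))$. Adam picks $(i,p')\in P$, and the play moves to $(\alpha i,p')$ with color $\Omega(p')$. A player who cannot move loses. A winning strategy for Eve unfolds into a winning run-tree. If there is none, Adam has a positional winning strategy. At each position $(\alpha,p)$ reachable under it, collect his answers to all of Eve's moves. This set meets every set satisfying $\delta(p,T(\alpha))$, so it satisfies $\delta^\perp(p,T(\alpha))$. These sets define a run-tree of $\A^\perp$. Its infinite branches are plays following Adam's strategy, and so have odd color.

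\section{The colored relational semantics}\label{app:rel}

\subsection{The model and its derivations}

We spell out the model of~\cite{gm-inf,gm} in the language of types. Terms are built from variables and terminals by application, abstraction and the construct $Y\,M$, which unfolds to $M\,(Y\,M)$. Types are as in \S\ref{sec:system}, except that an intersection is now a finite or countable multiset. The interpretation $\sem t$ is a set of pairs $(\Delta,\theta)$, where the context $\Delta$ treats terminals as free variables.

Variables, applications and abstractions are interpreted by the rules of \S\ref{sec:system}, with multiset sum of contexts, one argument premise for each occurrence in the multiset, and $\tau'=\tau$ in the abstraction rule. A pair $(\Delta,\theta)$ belongs to $\sem{Y\,M}$ when there is a winning colored tree, with root $n_0$, whose nodes $n$ carry elements $(\Delta_n,\tau_n\to\theta_n)\in\sem M$ such that
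\[
\theta=\theta_{n_0},\qquad
\tau_n=[\,\Box_{\col(n,n')}\theta_{n'}\mid n'\text{ a child of }n\,],\qquad
\Delta=\textstyle\sum_n\Box_{\col(n_0,n)}\Delta_n .
\]
The set $\sem\delta$ consists of the typings of terminals allowed by ($\delta$).

Call \emph{exact} a colored tree of judgments, with variables and terminals at its leaves, which satisfies (App) with multiplicities, ($\lambda$), and:
\begin{description}
\item[(Y)] a node $Y\,M:\theta$ has the single child $M\,(Y\,M):\theta$;
\item[(Ax$^=$)] at a node $k$ of the form $\lambda x.t:\tau\to\theta$, we have $\tau=[\,\Box_{\col(k,\ell)}\sigma\mid\ell\text{ a leaf }x:\sigma\text{ with binder }k\,]$.
\end{description}
Then $(\Delta,\theta)\in\sem t$ if and only if $t:\theta$ has a winning exact tree such that $\Delta$ lists its unbound leaves, each with the greatest color on its path from the root. This follows by induction on $t$, and only the case $Y\,M$ needs comment. An exact tree for $Y\,M$ is a tree of nodes $Y\,M:\theta_n$, with an exact tree for $M:\tau_n\to\theta_n$ attached to each. An infinite branch either passes through infinitely many of the former nodes or ends inside one of the attached trees. So the whole is winning exactly when the tree of the nodes $n$ and all the attached trees are winning. This is the definition of $\sem{Y\,M}$.

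The right-hand side of Theorem~\ref{th:rel} therefore says that $t:q$ has a winning \emph{exact derivation}, meaning an exact tree which also satisfies ($\delta$).

\subsection{Proof of Theorem~\ref{th:rel}}

The proof of Proposition~\ref{prop:dual} applies to exact derivations of $t:q$, since (Ax$^=$) implies (Ax) and (Y) is crossed like (fix). By the argument of \S\ref{sec:together}, it suffices to prove the following.

\begin{proposition}
For every run-tree $r$ of an automaton over $T$ from $q$, there is an exact derivation of $t:q$ for that automaton in which every infinite branch has the color of some infinite branch of $r$.
\end{proposition}

\begin{proof}
Insert into $r$ the steps of the Krivine machine~\cite{krivine}. A node $v$ of the resulting tree $V$ carries a term $t_v$, a state $q_v$, an environment $\rho_v$ and a stack. The environment maps variables to strict ancestors $e$ of $v$ whose term $t_e$ is an application, and the stack is a list of such ancestors. A child created by \emph{calling} $e$ has the argument of $t_e$ as its term and $\rho_e$ as its environment. The root carries $t$ and $q$, with empty environment and stack. In the following steps, a child has color $\epsilon$ and inherits the data of $v$ unless stated otherwise.
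\begin{itemize}
\item If $t_v=M\,N$, the child has term $M$, and $v$ is pushed on the stack.
\item If $t_v=\lambda x.M$, the top $e$ of the stack is popped. The child has term $M$ and environment $\rho_v[x\mapsto e]$.
\item If $t_v=Y\,M$, the child has term $M\,(Y\,M)$.
\item If $t_v=x$, the child calls $\rho_v(x)$.
\item If $t_v=a$, the whole stack $e_1\cdots e_n$ is popped. For each $(i,p)$ in the set $P_v$ chosen by $r$, there is a child which calls $e_i$, with state $p$ and color $\Omega(p)$.
\end{itemize}
A node denotes a closed term of kind $\bot$, obtained by substituting its environment and applying its stack. The steps for $\lambda$ and $Y$ are head reductions of this term. The steps for applications and variables leave it unchanged, and cannot follow each other forever: the former shrink $t_v$ and keep $\rho_v$, and the latter lower the greatest depth of a node in $\rho_v$. Since $t$ generates $T$, the tree $V$ is thus $r$ with finite neutral chains inserted. In particular it is countable.

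For a node $v$ with stack $e_1\cdots e_n$, define by induction on the kind of $t_v$
\[
\theta_v=\tau_{e_1}\to\cdots\to\tau_{e_n}\to q_v,
\qquad\qquad
\tau_e=[\,\Box_{\col(e,w)}\theta_w\mid w\text{ calls }e\,].
\]
The derivation has the same nodes as $V$, and $v$ carries the judgment $t_v:\theta_v$. A node $w$ which calls $e$ becomes a child of $e$, with color $\col(e,w)$. Every other node keeps its parent and its neutral color. Conditions (App), ($\lambda$) and (Y) hold by definition. By~\eqref{eq:max}, if $w$ descends from $v$ in the derivation, then it does so in $V$, and $\col(v,w)$ is the same in both trees. With~\eqref{eq:limsup} this gives the claim about infinite branches.

It remains to check the leaves. The nodes of $V$ whose stack contains a given $e$ form a chain of neutral nodes starting at the child of $e$. So at most one node $k$ pops $e$, and $\col(e,k)=\epsilon$.

If $k$ is a terminal and $e$ is its $i$-th stack entry, then $e$ enters no environment. Its calls are the children of $k$ in direction $i$. Hence $\tau_e=[\,\Box_{\Omega(p)}\,p\mid(i,p)\in P_k\,]$, which gives ($\delta$).

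Suppose that $k$ is an abstraction. Every node has the environment of its parent in the derivation, updated only when that parent is an abstraction. So the calls $w$ of $e$ are exactly the children in $V$ of the variable leaves $\ell$ with binder $k$. For these, $\theta_w=\theta_\ell$ and $\col(e,w)=\col(k,\ell)$, which gives (Ax$^=$).
\end{proof}

\end{document}
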